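\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\Area}{\mathrm{Area}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{Rigidity of extremal horizons with conical singularities and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the uniqueness problem, with no symmetry assumption, for extremal horizons of four-dimensional Einstein--Maxwell theory whose cross-sections have cone angles less than $2\pi$. If the rotation one-form and the electromagnetic field are bounded, then either the one-form vanishes and the curvature is constant, or the cross-section is a sphere with at most two cone points and belongs to an explicit axially symmetric family. Under bounds on derivatives we also allow cusps and arbitrary cone angles, and we classify the solutions in every genus by meromorphic one-forms. In particular, the intrinsic rigidity theorem of Dunajski and Lucietti extends to complete surfaces of finite area with bounded data. The threshold $2\pi$ is sharp: above it there are bounded solutions with no local Killing field.
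\end{abstract}

\section{Introduction}

On a degenerate Killing horizon the Einstein equations close up to an elliptic system on a spatial cross-section, and classifying its solutions is the first step towards uniqueness theorems for extremal black holes. For smooth closed surfaces the classification is complete, because the equations themselves force an axial symmetry. Many horizons of physical interest are not of this kind. Black holes which accelerate or are pierced by cosmic strings have conical singularities, and ultra-spinning black holes have non-compact cross-sections of finite area. To our knowledge, such horizons have been classified only when axial symmetry is assumed. In this paper we remove that assumption, and we find where it cannot be removed.

Let us fix the setting. Let $\Sigma$ be a compact connected Riemann surface, $p_1,\dots,p_n$ distinct points of $\Sigma$, and $\beta_j\in[0,\infty)\setminus\{1\}$. Put $S=\Sigma\setminus\{p_1,\dots,p_n\}$. A smooth conformal metric $g$ on $S$ \emph{represents} the divisor $D=\sum_j(\beta_j-1)[p_j]$ if the following holds.
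\begin{enumerate}
\item If $\beta_j>0$, then $g=2h|dz|^2$ in a coordinate centered at $p_j$, and $|z|^{2-2\beta_j}h$ extends to a positive continuous function. We call $p_j$ a \emph{cone point} of angle $2\pi\beta_j$.
\item If $\beta_j=0$, then $g$ is complete and has finite area near $p_j$. We call $p_j$ a \emph{cusp}.
\end{enumerate}
We write $K$ for the Gauss curvature.

\begin{definition}
A \emph{horizon} with cosmological constant $\Lambda$ is a triple $(g,X,E)$, where $g$ represents $D$, $X$ is a smooth real one-form on $S$, and $E=\psi-ib$ is a smooth complex function on $S$, such that
\begin{equation}\label{e:horizon}
\begin{split}
\Ric_{jk}&=\tfrac12X_jX_k-\nabla_{(j}X_{k)}+(\Lambda+|E|^2)\,g_{jk},\\
db-bX&=*(d\psi-\psi X).
\end{split}
\end{equation}
It is \emph{bounded} if $X$ and $E$ are bounded with respect to $g$. It is \emph{regular} if $X,E,K$ and $dX,dE,dK$ are bounded. The same words are used for a neighborhood of a single point $p_j$.
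\end{definition}

Here $\psi$ and $b$ are the electric and magnetic fields, and $E\equiv0$ is the vacuum case; see \cite{KL09,KL13}. The axially symmetric solutions are described by the following data.

\begin{definition}
A \emph{profile} consists of constants $c,\kappa,\mu\in\RR$, $q\in\CC$ and an interval $[t_-,t_+]$ on which $R=t^2+c^2$ is positive, such that the polynomial
\begin{equation}\label{e:Q}
Q(t)=-\tfrac{\Lambda}{3}(t^4+3c^4)+\kappa(c^2-t^2)+\mu t-|q|^2
\end{equation}
is positive on $(t_-,t_+)\neq\emptyset$ and vanishes at $t_\pm$. We put $\Theta=Q/R$ and $\nu_\pm=\frac12|\Theta'(t_\pm)|$.
\end{definition}

Our main result is the following (see Section~\ref{ss:cons} for the proof).

\begin{theoremIntro}\label{t:A}
Suppose that $\beta_j<1$ for all $j$. Let $(g,X,E)$ be a bounded horizon which is regular at the cusps, if there are any. Then one of the following holds.
\begin{enumerate}
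\item $X\equiv0$, and $E$ and $K=\Lambda+|E|^2$ are constant.
\item $\Sigma$ is a sphere, $n\le2$, and for some profile and some $r>0$,
\begin{equation}\label{e:axi}
g=\frac{dt^2}{\Theta}+r^2\Theta\,d\theta^2,\qquad
X=-2\,\frac{t\,dt+cr\Theta\,d\theta}{t^2+c^2},\qquad
E=\frac{q}{(t+ic)^2},
\end{equation}
where $t\in(t_-,t_+)$ and $\theta\in\RR/2\pi\mathbb Z$.
\end{enumerate}
\end{theoremIntro}

Thus a horizon with $X\not\equiv0$ meets at most two cosmic strings of positive tension. The constant curvature horizons, by contrast, may meet any number of them \cite{FFP}. The theorem also applies to every smooth complete regular solution of finite area (Corollary~\ref{c:complete}).

Axially symmetric solutions of \eqref{e:horizon} were found by Lewandowski and Paw\l owski \cite{LP} for $\Lambda=0$, and by Kunduri and Lucietti \cite{KL09} in general. Matejov and Podolsk\'y \cite{MP1,MP2} allowed deficit angles at the two poles, and related the solutions to the extremal black holes of Petrov type D. Conical horizons also occur in \cite{FGIMS}, and horizons with cusps in \cite{Kl,CT}. Without symmetry, it was shown in \cite{DKLS,KaL} that smooth closed solutions of positive genus have $X\equiv0$; see also \cite{CST}. Dunajski and Lucietti \cite{DL} then proved that smooth closed vacuum horizons with non-gradient $X$ have a Killing field. This was extended to Einstein--Maxwell theory by Colling, Katona and Lucietti \cite{CKL}, and to general matter by Colling \cite{Co}. So Theorem~\ref{t:A} is known when $n=0$. These rigidity proofs construct the Killing field from the positive solution of an auxiliary elliptic equation on a closed manifold.

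For angles larger than $2\pi$ there are solutions in every genus. They are governed by the differentials which also appear for reducible spherical metrics \cite{CWWX} and for singular extremal K\"ahler metrics \cite{CW}.

\begin{definition}
A \emph{character one-form} on $\Sigma$ is a nonzero meromorphic one-form $\omega$ which has only simple poles with real residues, and whose real part is exact away from the poles. For $\nu_\pm\ge0$ we put
\[
D(\omega,\nu_\pm)=(\omega)_0+\sum_{\Res_p\omega>0}(\nu_-\Res_p\omega-1)[p]+\sum_{\Res_p\omega<0}(\nu_+|\Res_p\omega|-1)[p],
\]
where $(\omega)_0$ is the divisor of zeros.
\end{definition}

The classification is as follows (see Theorems~\ref{t:construct} and~\ref{t:classify}).

\begin{theoremIntro}\label{t:B}
Let the $\beta_j$ be arbitrary. The regular horizons with $X\not\equiv0$ which represent $D$ are exactly the triples
\begin{equation}\label{e:model}
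g=\Theta(t)|\omega|^2,\qquad X=-2\Theta(t)\re\frac{\omega}{t+ic},\qquad E=\frac{q}{(t+ic)^2},
\end{equation}
given by a profile, a character one-form $\omega$ with $D=D(\omega,\nu_\pm)$, and a solution $t$ of $dt=\Theta(t)\re\omega$ with values in $(t_-,t_+)$ away from the poles of $\omega$.
\end{theoremIntro}

The proof uses a complex potential $u$ which is an algebraic function of the data. We take $u=E^{-1/2}$ if $E\not\equiv0$, and in vacuum we take a power of a complex combination of $K$ and $*dX$. The equations say that $\bar u$ has holomorphic gradient. In vacuum this is the Petrov type D equation derived in \cite{DKLS}; compare also \cite{LP}. We show by a Bochner identity that $u$ has holomorphic gradient as well, so that the real and imaginary parts of $u$ are Killing potentials. This step follows the pattern of the theorems of Matsushima \cite{Ma} and Calabi \cite{Ca}. The technique of carrying such an identity across cone points of arbitrary angle, and of passing from the resulting meromorphic vector field to a character one-form, was used by Xu and Zhu \cite{XZ} for spherical metrics. Here the curvature is not constant, and the main point is that the curvature term of the identity has a sign (Lemma~\ref{l:sign}).

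At a cone point of angle less than $2\pi$, bounded horizons are automatically regular (Proposition~\ref{p:small}). At larger angles this fails, and rigidity fails with it (see Section~\ref{s:counter}).

\begin{theoremIntro}\label{t:C}
Let $\Lambda>0$ and let $\beta>1$ be a non-integer. There are bounded vacuum horizons on the sphere, with two cone points of angle $2\pi\beta$, whose metric has no nonzero Killing field on any open set.
\end{theoremIntro}

In Section~\ref{s:local} we put the equations in complex form and study them near the singular points. Section~\ref{s:construct} constructs the horizons \eqref{e:model}. In Section~\ref{s:rigid} we prove that there are no other regular horizons with $X\not\equiv0$, and we deduce Theorem~\ref{t:A}. Theorem~\ref{t:C} is proved in Section~\ref{s:counter}, and Section~\ref{s:discussion} lists what remains open.

\section{The horizon equations near the singular points}\label{s:local}

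In a holomorphic coordinate write
\[
g=2h|dz|^2,\qquad X=-2(a\,dz+\bar a\,d\bar z),\qquad V=a/h.
\]
Then $\dvol=ih\,dz\wedge d\bar z$ and $K=-(\log h)_{z\bar z}/h$. The functions
\[
A=|a|^2/h,\qquad \sigma=a_{\bar z}/h
\]
are globally defined on $S$, and
\[
|X|^2=8A,\qquad \dv X=-4\re\sigma,\qquad dX=4\im\sigma\,\dvol.
\]
The trace-free part and the trace of the first equation in \eqref{e:horizon}, and the second equation, become
\begin{align}
V_z&=-aV,\label{e:V}\\
K&=\Lambda+|E|^2+2A+2\re\sigma,\label{e:K}\\
E_z&=-2aE.\label{e:E}
\end{align}

\begin{lemma}\label{l:Phi}
Put $\Phi=\sigma+A+\Lambda/3$. Then $A_z=a(\bar\sigma-A)$, and
\begin{equation}\label{e:Phi}
K=\tfrac{\Lambda}{3}+|E|^2+2\re\Phi,\qquad \Phi_z=-a\,(3\Phi+|E|^2).
\end{equation}
If the horizon is regular, then $\Phi$ and $d\Phi$ are bounded.
\end{lemma}

\begin{proof}
The formula for $K$ is \eqref{e:K}. From $A=V\bar a$ and \eqref{e:V} we get $A_z=a(\bar\sigma-A)$. Differentiating
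\begin{equation}\label{e:sigma}
\sigma=V_{\bar z}+V(\log h)_{\bar z}
\end{equation}
and using \eqref{e:V} gives
\[
\sigma_z=-a_{\bar z}V-a\sigma-KhV=-a(2\sigma+K).
\]
Adding the two derivatives and substituting \eqref{e:K} gives the equation for $\Phi$.

If the horizon is regular, then $\re\Phi$, $d\re\Phi$ and $\im\Phi=\im\sigma$ are bounded. Hence $\partial\Phi$ is bounded by \eqref{e:Phi}, and so is $\bar\partial\Phi=2\bar\partial\re\Phi-\overline{\partial\Phi}$.
\end{proof}

The surface $S$ has finite area. It also has compactly supported cutoff functions $\chi_k$, increasing to $1$, with $\int|d\chi_k|^2\to0$; the usual logarithmic cutoffs will do, since this integral is conformally invariant. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:stokes}
\int_S d\alpha=0\quad\text{for every bounded one-form $\alpha$ with $d\alpha$ integrable.}
\end{equation}

Near any point of $\Sigma$, a bounded horizon has $a\in L^2$ in a holomorphic coordinate. The Cauchy transform then gives a local solution of
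\begin{equation}\label{e:ell}
\ell_z=a,\qquad \ell\in W^{1,2},
\end{equation}
which is smooth on $S$. At a cone point $a=O(|z|^{\beta-1})$ lies in $L^p$ for some $p>2$, so $\ell$ is continuous there.

\begin{proposition}\label{p:small}
A bounded horizon is regular near every cone point with $0<\beta<1$.
\end{proposition}

\begin{proof}
Write $f=O'(r^\gamma)$ if the $C^\beta$ norm of $f(r\,\cdot)$ on $\{\frac12\le|z|\le2\}$ is $O(r^\gamma)$ as $r\to0$. Let $f$ be smooth and bounded on a punctured disc. We use two facts.
\begin{enumerate}
\item[(i)] If $f_z=O(|z|^{2\beta-1})$, then $f$ is of class $C^\beta$ across $0$. Indeed, $f_z\in L^p$ for $p=2/(1-\beta)$, so $f\in W^{1,p}$.
\item[(ii)] If $f_z=O'(r^{2\beta-1})$, then $df$ is bounded with respect to $g$. Indeed, (i) and the Schauder estimate for $f-f(0)$ on rescaled annuli give $f_{\bar z}=O(|z|^{\beta-1})$.
\end{enumerate}
By \eqref{e:V}, $V=e^{-\ell}\bar w$ with $w$ holomorphic on the punctured disc. Since $|V|=(A/h)^{1/2}=O(|z|^{1-\beta})$, the function $w$ extends holomorphically with $w(0)=0$. Hence $a=hV=O(|z|^{2\beta-1})$, and $\ell\in C^\beta$ by (i).

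The function $\rho=\log h-(2\beta-2)\log|z|+2\re\ell$ is bounded, and \eqref{e:K} gives
\[
-\rho_{z\bar z}=h(\Lambda+|E|^2+2A)=O(|z|^{2\beta-2}).
\]
The interior gradient estimate yields $\rho_z=O(|z|^{-1})$. Therefore
\[
a=|z|^{2\beta-2}e^{\rho-2\ell-\bar\ell}\,\bar w=O'(r^{2\beta-1}),
\]
and $d\ell$ is bounded by (ii). Now $V=O(|z|)$, $V_{\bar z}=O(1)$ and $(\log h)_{\bar z}=O(|z|^{-1})$. So $\sigma$ is bounded by \eqref{e:sigma}, and hence so are $\Phi$, $K$ and $dX$.

Finally apply (i) and then (ii), first to $E$ using \eqref{e:E} and then to $\Phi$ using \eqref{e:Phi}. This shows that $dE$ and $d\Phi$ are bounded, and therefore $dK$ is bounded.
\end{proof}

The next proposition will supply the potential $u$.

\begin{proposition}\label{p:unit}
Let the horizon be regular, and let $k\in\{2,3\}$. Let $\Psi\not\equiv0$ be a bounded smooth function on $S$ with $\Psi_z=-ka\Psi$. Then $\Psi$ extends to a continuous nowhere vanishing function on $\Sigma$. Each local branch $u$ of $\Psi^{-1/k}$ satisfies $u_z=au$, and the vector field
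\[
W=h^{-1}\bar u_{\bar z}\,\partial_z
\]
is holomorphic on $S$ and meromorphic at the points $p_j$.
\end{proposition}

\begin{proof}
With $\ell$ as in \eqref{e:ell}, we have locally $\Psi=e^{-k\ell}\bar f$, where $f$ is holomorphic on $S$. By Trudinger's inequality $e^{|\ell|}\in L^p$ for all finite $p$. So $f\in L^2$, and $f$ is holomorphic at the points $p_j$ too. Since $S$ is connected, none of these functions $f$ vanishes identically. The winding number of $\Psi$ around a point of $\Sigma$ is minus the order of $f$ there. These numbers add up to zero, so $f$ has no zeros.

Thus near every point there is a branch $u=e^L$, where $L\in W^{1,2}$ and $L_z=a$. By \eqref{e:V}, $u_z/h=uV$ is antiholomorphic on $S$, so $W$ is holomorphic there. At a cone point $L$ is continuous and $|W|_g$ is bounded, which proves the assertions at that point.

At a cusp, use the coordinate $\zeta=\log z=x+i\theta$, with $x\to-\infty$. For the rest of the proof $h$ and $a$ refer to this coordinate, and $W=w\,\partial_\zeta$. Since $K$ is bounded, $h$ satisfies $\Delta h\ge h\Delta\log h\ge-Ch^2$ for the flat Laplacian. Heinz's lemma \cite[Lemma 4.3.2]{MS} says that such a function is bounded at the center of a unit disc by a fixed multiple of its integral over the disc, provided that this integral is small. Since $h$ is integrable, $h\to0$ uniformly as $x\to-\infty$.

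We have $L_\zeta=a=O(h^{1/2})$ and $dL\in L^2$. By interior estimates for $\partial_\zeta$, the oscillation of $L$ on $[x-1,x]\times S^1$ tends to zero. In particular $L=o(|x|)$, and
\begin{equation}\label{e:hw}
h|w|^2=|u|^2A\le e^{o(|x|)}.
\end{equation}
The mean of $\log h$ over the circles has integrable second derivative in $x$, because $\Delta\log h=-4Kh$. Hence this mean is $O(|x|)$. By \eqref{e:hw} the means of $\log^+|w|$ are also $O(|x|)$, so $w$ is meromorphic at $z=0$. If $w$ had a pole, then \eqref{e:hw} would give $h\le e^{-|x|}$ for large $|x|$, contradicting completeness. So $w$ is bounded, and $u_\zeta=h\bar w$ is integrable.

Since $\frac{d}{dx}\int u\,d\theta=2\int u_\zeta\,d\theta$, the circle means of $u$ converge. As the oscillation of $L$ tends to zero, $u$ itself has a finite limit. The limit is nonzero because $\Psi$ is bounded.
\end{proof}

\section{Horizons from character one-forms}\label{s:construct}

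This section proves the existence half of Theorem~\ref{t:B}. We begin with a local computation which is needed in both directions.

\begin{lemma}\label{l:ode}
Let $\zeta=x+i\theta$ be a holomorphic coordinate. Let $t=t(x)$ satisfy $dt/dx=\Theta(t)>0$ for some smooth function $\Theta$, and suppose that $u=t+ic$ does not vanish. Put
\[
h=\Theta/2,\qquad a=h/u,\qquad E=qu^{-2}.
\]
Then \eqref{e:V} and \eqref{e:E} hold. Equation \eqref{e:K} holds if and only if $(t^2+c^2)\Theta$ has the form \eqref{e:Q}.
\end{lemma}

\begin{proof}
We have $u_\zeta=h=au$ and $V=1/u$, which gives \eqref{e:V} and \eqref{e:E}. With $R=t^2+c^2$ and a prime denoting $d/dt$,
\[
K=-\frac{\Theta''}{2},\qquad A=\frac{\Theta}{2R},\qquad \sigma=\Big(\frac{\Theta}{2u}\Big)'.
\]
So \eqref{e:K} reads
\[
R^2\Theta''+2tR\,\Theta'+4c^2\Theta=-2\Lambda R^2-2|q|^2.
\]
In terms of $Q=R\Theta$ this is
\begin{equation}\label{e:ode}
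RQ''-2tQ'+2Q=-2\Lambda R^2-2|q|^2.
\end{equation}
A particular solution is $-\frac{\Lambda}{3}(t^4+3c^4)-|q|^2$. The homogeneous equation has the solutions $c^2-t^2$ and $t$, whose Wronskian is $R\neq0$.
\end{proof}

For a profile, $\int dt/\Theta$ maps $(t_-,t_+)$ diffeomorphically onto $\RR$. If $\omega$ is a character one-form and $\re\omega=d\xi$, then the relation $\xi=\int dt/\Theta$ defines $t$ away from the poles of $\omega$. This function extends continuously to $\Sigma$. It equals $t_-$ at the poles of positive residue and $t_+$ at the poles of negative residue.

\begin{theorem}\label{t:construct}
For every profile and every character one-form $\omega$, the formulas \eqref{e:model} define a regular horizon with $X\not\equiv0$ which represents $D(\omega,\nu_\pm)$.
\end{theorem}

\begin{proof}
Away from the zeros and poles of $\omega$, choose $\zeta$ with $d\zeta=\omega$ and apply Lemma~\ref{l:ode}. This shows that \eqref{e:horizon} holds. The functions $|X|^2$, $*dX$, $E$, $K$ and $|dt|^2=\Theta$ are smooth functions of $t\in[t_-,t_+]$. Hence all the bounds required for regularity hold.

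At a zero of $\omega$ of order $m$ we have $\Theta>0$, so the cone angle is $2\pi(m+1)$. At a pole of residue $r>0$, choose $z$ with $\omega=r\,dz/z$, so that $\xi=r\log|z|+\text{const}$.

Suppose first that $\nu_->0$. Then $e^{2\nu_-\xi}$ is a smooth function of $t$ with a simple zero at $t_-$. Hence $t$ is a smooth function of $|z|^{2\beta}$, where $\beta=\nu_-r$, and $\Theta$ is $|z|^{2\beta}$ times a positive smooth function of $|z|^{2\beta}$. So the cone angle is $2\pi\beta$. If $\beta=1$, then $g$, $E$ and $X=-4\re\big(\partial t/(t+ic)\big)$ are smooth at the pole.

Suppose next that $\nu_-=0$. Then $\int dt/\sqrt\Theta$ diverges at $t_-$, while $\dvol=r\,dt\wedge d\theta$ with $\theta=\arg z$. So the pole is a cusp. Poles of negative residue are treated in the same way.
\end{proof}

\begin{ex}\label{ex:vac}
Let $\Lambda=q=0$ and $c=1$. For $\tau,\kappa>0$ the polynomial $Q=\kappa(\tau-t)(t+\tau^{-1})$ gives a profile with
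\[
\nu_+=\frac{\kappa}{2\tau},\qquad \nu_-=\frac{\kappa\tau}{2}.
\]
Every pair of positive numbers $\nu_\pm$ arises in this way. The choice $\tau=1$, $\kappa=2$, $\omega=dz/z$ is the extremal Kerr horizon. Replacing $\omega$ by $df/f$, for a nonconstant meromorphic function $f$ on $\Sigma$, gives its pullback under $f$. So there are regular vacuum horizons with $X\not\equiv0$ on every compact Riemann surface.
\end{ex}

\begin{ex}
Let $\Lambda=-3$, $c=1$ and $q=0$. The polynomial $Q=(t^2-3)^2=t^4+3+6(1-t^2)$ gives a profile on $[-\sqrt3,\sqrt3]$ with $\nu_\pm=0$. With $\omega=r\,dz/z$ we obtain a smooth complete vacuum horizon of finite area with two cusps.
\end{ex}

\section{The symmetry of regular horizons}\label{s:rigid}

We now prove the converse of Theorem~\ref{t:construct}.

\begin{theorem}\label{t:classify}
Every regular horizon with $X\not\equiv0$ is one of those in Theorem~\ref{t:construct}.
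\end{theorem}

We fix such a horizon until the end of Section~\ref{ss:form}. The first lemma excludes a degenerate case.

\begin{lemma}\label{l:degenerate}
The functions $E$ and $\Phi$ do not both vanish identically.
\end{lemma}

\begin{proof}
Suppose they do. Then $\sigma=-A-\Lambda/3$ is real. By \eqref{e:stokes} the integral of $\sigma=-\frac14\dv X$ vanishes, so
\[
\int_S A\,\dvol=-\tfrac{\Lambda}{3}\Area(S).
\]
Since $X\not\equiv0$, this gives $\Lambda<0$. The bounded real function $G=2A+\Lambda/3$ has mean $-\Lambda/3>0$, and $G_z=-2aG$ by Lemma~\ref{l:Phi}. By Proposition~\ref{p:unit}, $G$ has a positive lower bound. The real function $u=G^{-1/2}$ satisfies $u_z=au$, so $du$ is bounded, and
\[
u_{z\bar z}/h=u(\sigma+A)=-\tfrac{\Lambda}{3}u>0.
\]
This contradicts \eqref{e:stokes}.
\end{proof}

We define
\[
u=E^{-1/2}\quad\text{if }E\not\equiv0,\qquad\qquad u=\Phi^{-1/3}\quad\text{if }E\equiv0.
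\]
Proposition~\ref{p:unit} applies in both cases, by \eqref{e:E} and \eqref{e:Phi}. So $u$ is a continuous single-valued function with values in $\CC^*$ on a connected unramified cyclic cover of $\Sigma$. We take the smallest such cover, so that its nontrivial deck transformations multiply $u$ by nontrivial roots of unity. We work on this cover, keeping the same notation, until Lemma~\ref{l:real} shows that it is trivial.

By regularity and Lemma~\ref{l:Phi}, $du$ is bounded. So is $u_{z\bar z}/h=u\sigma+au_{\bar z}/h$.

\subsection{A second holomorphic gradient}

We know that $h^{-1}\bar u_{\bar z}\partial_z$ is holomorphic on $S$. The goal of this subsection is the following.

\begin{proposition}\label{p:hol}
The vector field $h^{-1}u_{\bar z}\partial_z$ is holomorphic on $S$, and $du\wedge d\bar u=0$.
\end{proposition}

We first justify the Bochner formula on $S$.

\begin{lemma}\label{l:bochner}
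Let $f$ be a smooth complex function on $S$ such that $df$ and $M=f_{z\bar z}/h$ are bounded. Put $Y=f_{\bar z}/h$. Then the globally defined function $|Y_{\bar z}|^2$ is integrable, and
\[
\int_S\Big(|Y_{\bar z}|^2+K\,\frac{|f_{\bar z}|^2}{h}\Big)\dvol=\int_S|M|^2\,\dvol.
\]
\end{lemma}

\begin{proof}
From $M=Y_z+Y(\log h)_z$ we get
\[
(hY_{\bar z})_z=h(M_{\bar z}+KhY),\qquad (h\bar Y)_{\bar z}=h\bar M.
\]
Therefore
\[
\big(|Y_{\bar z}|^2+Kh|Y|^2-|M|^2\big)\dvol=i\,d\big(h\bar YY_{\bar z}\,d\bar z+h\bar YM\,dz\big).
\]
The one-form on the right is globally defined, and its norm is at most $C(|Y_{\bar z}|+1)$. Multiply by $\chi_k^2$ and integrate by parts. The right side is then bounded in absolute value by
\[
C\,\|d\chi_k\|_{L^2}\big(\|\chi_kY_{\bar z}\|_{L^2}+1\big).
\]
Since $K$ is bounded and the area is finite, it follows that $\|\chi_kY_{\bar z}\|_{L^2}$ is bounded in $k$. So the right side tends to zero.
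\end{proof}

Put
\[
B=\big(u_{\bar z}/h\big)_{\bar z},\qquad J=\frac{|u_{\bar z}|^2-|u_z|^2}{h},
\]
so that $J\,\dvol=-i\,du\wedge d\bar u$. Apply Lemma~\ref{l:bochner} to $u$ and to $\bar u$. The right sides agree, and $(\bar u_{\bar z}/h)_{\bar z}=0$. Subtracting, we obtain
\begin{equation}\label{e:main}
\int_S|B|^2\,\dvol+\int_SKJ\,\dvol=0.
\end{equation}

\begin{lemma}\label{l:sign}
If $E\equiv0$, then $\int_SKJ\,\dvol=0$. If $E\not\equiv0$, then
\[
\eta=d(u^3\Phi)+\bar u^{-2}du
\]
is a form of type $(0,1)$, and
\[
\int_SKJ\,\dvol=-\frac i2\int_S\eta\wedge\bar\eta\ \ge0,
\]
with equality only if $\eta=0$.
\end{lemma}

\begin{proof}
Every smooth two-form on $\CC^*$ is exact. The function $u$ takes values in a compact subset of $\CC^*$, and $du$ is bounded. So \eqref{e:stokes} gives
\begin{equation}\label{e:null}
\int_S\phi(u)\,J\,\dvol=0\qquad\text{for all }\phi\in C^\infty(\CC^*).
\end{equation}
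If $E\equiv0$, then $K=\Lambda/3+u^{-3}+\bar u^{-3}$ is a function of $u$, and the claim follows.

Let $E\not\equiv0$. Then $|E|^2=|u|^{-4}$, so \eqref{e:Phi} and \eqref{e:null} give
\begin{equation}\label{e:KJ}
\int_SKJ\,\dvol=2\re\int_S\Phi J\,\dvol.
\end{equation}
Put $F=u^3\Phi$. Both $F$ and $dF$ are bounded, and by \eqref{e:Phi},
\[
F_z=-au^3|u|^{-4}=-\bar u^{-2}u_z.
\]
Thus $\eta$ has type $(0,1)$, so $-i\eta\wedge\bar\eta$ is nonnegative and vanishes only where $\eta$ does. We expand
\[
\eta\wedge\bar\eta=dF\wedge d\bar F+|u|^{-4}du\wedge d\bar u+u^{-2}dF\wedge d\bar u+\bar u^{-2}du\wedge d\bar F.
\]
The first two terms have integral zero, by \eqref{e:stokes} and \eqref{e:null}. Applying \eqref{e:stokes} to $u^{-2}F\,d\bar u$ gives
\[
-i\int_Su^{-2}dF\wedge d\bar u=-2i\int_Su^{-3}F\,du\wedge d\bar u=2\int_S\Phi J\,\dvol.
\]
The last term, multiplied by $-i$, contributes the complex conjugate of this. Hence
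\[
-i\int_S\eta\wedge\bar\eta=4\re\int_S\Phi J\,\dvol,
\]
and \eqref{e:KJ} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hol}]
By \eqref{e:main} and Lemma~\ref{l:sign}, $B=0$. This is the first assertion.

If $E\not\equiv0$, we also get $\eta=0$. Then $0=d\eta=-2\bar u^{-3}d\bar u\wedge du$.

Suppose $E\equiv0$. Both $u$ and $\bar u$ have holomorphic gradient, so the Hessians of $\re u$ and $\im u$ are multiples of $g$. Their gradients rotated by $\pi/2$ are therefore Killing fields. These fields preserve $K$, which means that $dK\wedge du=0$. Since $K=\Lambda/3+u^{-3}+\bar u^{-3}$, we again get $d\bar u\wedge du=0$.
\end{proof}

\subsection{From the potential to a character one-form}\label{ss:form}

\begin{lemma}\label{l:real}
The function $u$ is single-valued on the original surface $\Sigma$. After multiplication by a constant of modulus one, it has the form $u=t+ic$, where $t$ is a nonconstant real function and $c$ is a real constant.
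\end{lemma}

\begin{proof}
The vector fields $h^{-1}u_{\bar z}\partial_z$ and $h^{-1}\bar u_{\bar z}\partial_z$ are holomorphic on $S$. They have the same length because $J=0$, and the second is not identically zero because $X\not\equiv0$. Their ratio is a meromorphic function of modulus one, hence a constant $e^{2i\gamma}$. The real function $\im(e^{-i\gamma}u)$ is then holomorphic, so it is constant.

The image of $u$ is therefore a compact line segment which does not contain $0$. A nontrivial deck transformation would rotate this segment onto itself about $0$. Its midpoint would then be $0$, which is impossible. So the cover is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classify}]
Normalize $u=t+ic$ as in Lemma~\ref{l:real}. Then $E=qu^{-2}$ for a constant $q$, which is zero in vacuum. The function $t$ is continuous on $\Sigma$. On its range $[t_-,t_+]$ we have $t^2+c^2>0$.

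By Proposition~\ref{p:unit}, $W=h^{-1}t_{\bar z}\partial_z$ is a nonzero meromorphic vector field on $\Sigma$. Let $\omega$ be the meromorphic one-form with $\omega(W)=1$. Let $S'$ be $S$ with the finitely many zeros of $W$ removed. This set is connected and dense in $\Sigma$, and $dt\neq0$ on it. Hence $t(S')=(t_-,t_+)$.

Near a point of $S'$ choose $\zeta=x+i\theta$ with $d\zeta=\omega$. In this coordinate $t_{\bar\zeta}=h$ is real and positive. So $t$ depends only on $x$, with $dt/dx=2h$, and $a=u_\zeta/u=h/u$. Thus we are in the situation of Lemma~\ref{l:ode}, with $\Theta=2h=|dt|^2$. It follows that
\[
|dt|^2=Q(t)/R(t)
\]
locally, with $Q$ as in \eqref{e:Q}. The constants $\kappa$ and $\mu$ are determined by the germ of the solution, so they are the same on all of $S'$. Consequently $Q>0$ on $(t_-,t_+)$, and \eqref{e:model} holds on $S'$.

The function $\xi=\int dt/\Theta$ is defined on $S'$ and satisfies $d\xi=\re\omega$. So it is harmonic and nonconstant. A harmonic function on a compact surface with finitely many punctures is constant if it is bounded on one side. Hence $\xi$ is unbounded on both sides, which forces $Q(t_\pm)=0$. We have obtained a profile.

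At each point of $\Sigma\setminus S'$, the function $\xi$ has a limit in $[-\infty,\infty]$, because $t$ is continuous. So $\omega=2\partial\xi$ has no pole of order two or more. Its residues are real because $\re\omega$ is exact. Thus $\omega$ is a character one-form. The horizon agrees on $S'$ with the one constructed in Theorem~\ref{t:construct}, so the two coincide and $D=D(\omega,\nu_\pm)$.
\end{proof}

Theorem~\ref{t:B} follows from Theorems~\ref{t:construct} and~\ref{t:classify}.

\subsection{Small angles, cusps and vacuum solutions}\label{ss:cons}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The horizon is regular by Proposition~\ref{p:small}. If $X\equiv0$, then $E$ is bounded and antiholomorphic by \eqref{e:E}, hence constant. Then $K=\Lambda+|E|^2$ by \eqref{e:K}.

Suppose $X\not\equiv0$, and let $\omega$ be given by Theorem~\ref{t:classify}. A zero of $\omega$ would be a cone point of angle at least $4\pi$, so $\omega$ has no zeros. Its number of poles therefore equals the Euler characteristic of $\Sigma$. This number is at least two, because $\xi$ is unbounded on both sides. So $\Sigma$ is a sphere, and $\omega=r\,dz/z$ in a suitable global coordinate, with $r>0$. The points $p_j$ are among the two poles, and \eqref{e:model} becomes \eqref{e:axi}.
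\end{proof}

\begin{corollary}\label{c:complete}
Let $(g,X,E)$ be a smooth solution of \eqref{e:horizon} on a connected oriented surface, with $X\not\equiv0$. Suppose that $g$ is complete and has finite area, and that $X,E,K,dX,dE,dK$ are bounded. Then the solution is given by \eqref{e:axi}, on a sphere with at most two punctures. If the surface is not compact, then $\Lambda<0$.
\end{corollary}

\begin{proof}
The curvature is integrable. By Huber's theorem \cite{Hu}, a complete surface with integrable curvature is conformally a compact Riemann surface with finitely many points removed. These points are cusps, so Theorem~\ref{t:A} applies.

If there is a cusp, then $Q=Q'=0$ and $Q''\ge0$ at $t_-$ or at $t_+$. By \eqref{e:ode}, either $\Lambda<0$ or $\Lambda=q=0$. In the second case $Q$ solves a homogeneous linear equation with zero initial data, so $Q\equiv0$. This is impossible.
\end{proof}

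\begin{corollary}\label{c:vacuum}
A divisor $D$ is represented by a regular vacuum horizon with $\Lambda=0$ and $X\not\equiv0$ if and only if $D=D(\omega,\nu_\pm)$ for some character one-form $\omega$ and some $\nu_\pm>0$.
\end{corollary}

\begin{proof}
When $\Lambda=q=0$, the zeros $t_\pm$ are simple by the preceding proof, so $\nu_\pm>0$. The condition is therefore necessary by Theorem~\ref{t:classify}. It is sufficient by Theorem~\ref{t:construct} and Example~\ref{ex:vac}.
\end{proof}

\section{Horizons without symmetry}\label{s:counter}

In this section we prove Theorem~\ref{t:C}. After rescaling $g$ we may assume $\Lambda=1$. We perturb the metric of curvature one
\[
g_0=2h_0|dz|^2,\qquad h_0=\frac{2\beta^2|z|^{2\beta-2}}{(1+|z|^{2\beta})^2},
\]
which has cone angles $2\pi\beta$ at $0$ and $\infty$. Put $w=1-z^2$. Both $g_0$ and the vector field $w\partial_z$ are invariant under the involution $\iota(z)=1/z$. Fix $0<\gamma<\min(1,2\beta-2)$. Since $\beta>1$, the two-form $ih_0\,dz\wedge d\bar z$, the one-form $h_0\bar w\,dz$ and the function $N=h_0|w|^2$ are of class $C^\gamma$ on the whole sphere. All three are invariant under $\iota$.

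\begin{lemma}\label{l:ift}
For small $\epsilon\in\RR$ there are a nowhere vanishing complex function $u\in C^{1,\gamma}$ and a real function $\rho\in C^{2,\gamma}$ on the sphere such that
\begin{equation}\label{e:system}
\begin{split}
u_z&=\epsilon\,h_0\bar w\,e^{\rho}|u|^{-2},\\
-\rho_{z\bar z}&=h_0\big(e^\rho|u|^{-2}+2\epsilon^2Ne^{2\rho}|u|^{-6}-1\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We work with $\iota$-invariant functions, normalized by $u(1)=1$. We regard \eqref{e:system} as an equation for an invariant $(1,0)$-form and an invariant real two-form of class $C^\gamma$. For $\epsilon=0$ it has the solution $(u,\rho)=(1,0)$. The linearization there is
\[
(\dot u,\dot\rho)\longmapsto\big(\dot u_z,\ \dot\rho_{z\bar z}+h_0\dot\rho-2h_0\re\dot u\big).
\]
The first component is an isomorphism in $\dot u$, because the sphere has no holomorphic one-forms. The operator $\dot\rho\mapsto\dot\rho_{z\bar z}+h_0\dot\rho$ is formally self-adjoint and Fredholm, and it commutes with $\iota$. So it suffices to show that its kernel contains no nonzero invariant function.

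In the variable $x=\beta\log|z|$, the $k$-th Fourier coefficient $f$ of an element of the kernel is a bounded solution of
\[
f''-\nu^2f+2f/\cosh^2x=0,\qquad \nu=|k|/\beta.
\]
We have $\nu\neq1$ because $\beta$ is not an integer. For $\nu\neq0$, a basis of solutions is $e^{\pm\nu x}(\nu\mp\tanh x)$, and no nonzero combination is bounded. For $\nu=0$ the bounded solutions are the multiples of $\tanh x$, which is odd under $\iota$. The implicit function theorem now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Take a small $\epsilon\neq0$ and put
\[
h=h_0e^\rho|u|^{-2},\qquad a=u_z/u,\qquad E=0.
\]
Applying $\partial_{\bar z}$ to the first equation in \eqref{e:system} gives a second order elliptic system for $(u,\rho)$, with real analytic nonlinearity on $\CC^*$. So $u$ and $\rho$ are smooth there, and they are real analytic by \cite{Mo}. The metric $g=2h|dz|^2$ has cone angles $2\pi\beta$ at $0$ and $\infty$.

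The first equation says that $V=\epsilon\bar w/u$, which gives \eqref{e:V}. Moreover $A=\epsilon^2Ne^\rho|u|^{-4}$ is bounded. The second equation says that $h_0-\rho_{z\bar z}=h(1+2A)$. On the other hand,
\[
hK=h_0-\rho_{z\bar z}+2\re a_{\bar z}.
\]
Together these give \eqref{e:K}. So we have a bounded vacuum horizon.

By \eqref{e:Phi}, $u^3\Phi=\bar f$ with $f$ holomorphic on $\CC^*$. Since $u$ and $\rho$ are $C^1$ at $0$, formula \eqref{e:sigma} gives
\[
\Phi=\frac{\epsilon(\beta-1)}{u(0)\,\bar z}+O(1)\qquad\text{as }z\to0.
\]
So $f$ has a simple pole at $0$, and $y=1/\Phi=u^3/\bar f$ is a $C^1$ coordinate near $0$. In this coordinate $K=\frac13+2\re(1/y)$. Hence $|dK|_g$ is comparable to $|z|^{-1-\beta}$ near $0$.

A short segment of the positive imaginary $y$-axis is a regular level curve of $K$ which runs into $0$. Along it $|dK|_g$ is unbounded, hence nonconstant. Therefore $dK\wedge d|dK|^2_g$ is not identically zero. By analyticity it is nonzero on a dense open subset of $\CC^*$. A local Killing field annihilates both $K$ and $|dK|_g^2$, so it vanishes.
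\end{proof}

\section{Concluding remarks}\label{s:discussion}

The solutions of Theorem~\ref{t:C} have unbounded curvature, while Theorem~\ref{t:B} assumes that the curvature has bounded gradient. We have not decided the intermediate case of bounded curvature at a cone angle larger than $2\pi$. There the expansion of $u$ may contain terms $\bar z^k$ with $1\le k<\beta$. Such terms make $\int|B|^2\,\dvol$ diverge, so Lemma~\ref{l:bochner} no longer applies. We also do not know whether boundedness implies regularity at a cusp.

Our results concern the intrinsic equations \eqref{e:horizon}. We make no claim about which of the solutions in Theorem~\ref{t:B} with large angles occur as horizons of global black hole spacetimes.

Finally, replacing the coefficient $\frac12$ of $X_jX_k$ by $\frac1m$ in the vacuum equation gives the quasi-Einstein equation. Colling and Dunajski \cite{CD} classified its solutions on smooth closed orientable surfaces for $m\notin(0,2)$. Our argument uses $m=2$ in an essential way, since for other $m$ the analogue of \eqref{e:Phi} also contains $\bar\Phi$. It gives no information about the range $0<m<2$.

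\footnotesize
\begin{thebibliography}{FGIMS}

\bibitem[Ca]{Ca}
E. Calabi, Extremal K\"ahler metrics II, in \emph{Differential Geometry and Complex Analysis}, Springer, 1985, 95--114.

\bibitem[CWWX]{CWWX}
Q. Chen, W. Wang, Y. Wu and B. Xu, Conformal metrics with constant curvature one and finitely many conical singularities on compact Riemann surfaces, \emph{Pacific J. Math.} 273 (2015), 75--100.

\bibitem[CW]{CW}
Q. Chen and Y. Wu, Character 1-form and the existence of an HCMU metric, \emph{Math. Ann.} 351 (2011), 327--345.

\bibitem[CT]{CT}
Y. Chen and E. Teo, Black holes with bottle-shaped horizons, \emph{Phys. Rev. D} 93 (2016), 124028.

\bibitem[CST]{CST}
P. T. Chru\'sciel, S. J. Szybka and P. Tod, Towards a classification of vacuum near-horizons geometries, \emph{Class. Quantum Grav.} 35 (2018), 015002.

\bibitem[Co]{Co}
A. Colling, Symmetries of extremal horizons, arXiv:2512.10200.

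\bibitem[CD]{CD}
A. Colling and M. Dunajski, Quasi-Einstein structures and Hitchin's equations, arXiv:2504.18475.

\bibitem[CKL]{CKL}
A. Colling, D. Katona and J. Lucietti, Rigidity of the extremal Kerr--Newman horizon, arXiv:2406.07128.

\bibitem[DKLS]{DKLS}
D. Dobkowski-Ry\l ko, W. Kami\'nski, J. Lewandowski and A. Szereszewski, The near horizon geometry equation on compact 2-manifolds including the general solution for $g>0$, \emph{Phys. Lett. B} 785 (2018), 381--385.

\bibitem[DL]{DL}
M. Dunajski and J. Lucietti, Intrinsic rigidity of extremal horizons, arXiv:2306.17512.

\bibitem[FGIMS]{FGIMS}
P. Ferrero, J. P. Gauntlett, J. M. P\'erez Ipi\~na, D. Martelli and J. Sparks, Accelerating black holes and spinning spindles, \emph{Phys. Rev. D} 104 (2021), 046007.

\bibitem[FFP]{FFP}
V. P. Frolov, D. V. Fursaev and D. N. Page, Thorny spheres and black holes with strings, \emph{Phys. Rev. D} 65 (2002), 104029.

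\bibitem[Hu]{Hu}
A. Huber, On subharmonic functions and differential geometry in the large, \emph{Comment. Math. Helv.} 32 (1957), 13--72.

\bibitem[KaL]{KaL}
W. Kami\'nski and J. Lewandowski, Extreme horizon equation, preprint, 2024.

\bibitem[Kl]{Kl}
D. Klemm, Four-dimensional black holes with unusual horizons, \emph{Phys. Rev. D} 89 (2014), 084007.

\bibitem[KL09]{KL09}
H. K. Kunduri and J. Lucietti, Uniqueness of near-horizon geometries of rotating extremal AdS$_4$ black holes, \emph{Class. Quantum Grav.} 26 (2009), 055019.

\bibitem[KL13]{KL13}
H. K. Kunduri and J. Lucietti, Classification of near-horizon geometries of extremal black holes, \emph{Living Rev. Relativ.} 16 (2013), 8.

\bibitem[LP]{LP}
J. Lewandowski and T. Paw\l owski, Extremal isolated horizons: a local uniqueness theorem, \emph{Class. Quantum Grav.} 20 (2003), 587--606.

\bibitem[MP1]{MP1}
D. Matejov and J. Podolsk\'y, Uniqueness of extremal isolated horizons and their identification with horizons of all type D black holes, \emph{Class. Quantum Grav.} 38 (2021), 135032.

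\bibitem[MP2]{MP2}
D. Matejov and J. Podolsk\'y, Extremal isolated horizons with a cosmological constant and the related unique type D black holes, \emph{Phys. Rev. D} 105 (2022), 064016.

\bibitem[Ma]{Ma}
Y. Matsushima, Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e kaehl\'erienne, \emph{Nagoya Math. J.} 11 (1957), 145--150.

\bibitem[MS]{MS}
D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Mo]{Mo}
C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, \emph{Amer. J. Math.} 80 (1958), 198--218.

\bibitem[XZ]{XZ}
B. Xu and X. Zhu, Spectral properties of reducible conical metrics, \emph{Illinois J. Math.} 65 (2021).

\end{thebibliography}
\end{document}
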